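\documentclass[a4paper,11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\prt}{\partial}
\newcommand*{\be}{\begin{equation}}
\newcommand*{\ee}{\end{equation}}
\newcommand*{\Op}{\mathrm{Op}}
\newcommand*{\tr}{\mathrm{tr}}
\newcommand*{\ad}{\mathrm{ad}}
\newcommand*{\g}{\mathfrak{g}}
\newcommand*{\K}{\mathcal{K}}
\newcommand*{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Convergence of the non-commutative path integral on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove convergence in real time for the first order path integral in non-commutative momentum variables, which Oriti and Raasakka introduced formally on $SO(3)$. The configuration space is any compact Lie group. The Hamiltonian is an elliptic differential operator of any order, with mixed terms allowed. Convergence is governed by the leading coefficient $r$ in $H\star H=H^{2}+\hbar^{2}r+\ldots$. If the long-time averages of $r$ along classical trajectories are negative, the path integral with $N$ slices converges in $L^{2}$, with error $O(1/N)$ on smooth states. Observables then converge in operator norm, uniformly in $\hbar$. If the Liouville average of $r$ is positive, the path integral diverges. A fixed Gaussian factor in the measure always produces the convergent case, with a real action and with quantum corrections in closed form. For rigid bodies we obtain explicit thresholds in the moments of inertia. The original prescription turns out to diverge, and the Duflo ordering diverges under any small anisotropy.
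\end{abstract}

\maketitle

\section{Introduction}
The path integral on a curved space goes back to DeWitt \cite{DeWitt}, who found that the action needs a correction of order $\hbar^{2}$. Schulman \cite{Schulman}, Dowker \cite{Dowker}, and Marinov and Terentyev \cite{MT} treated group manifolds, where the free particle can be solved exactly. Hamiltonians that are not quadratic in the momenta call for a first order path integral, taken over phase space. On a non-Abelian group this meets the obstacle that the momenta do not commute.

Oriti and Raasakka \cite{OR} dealt with this obstacle by means of the group Fourier transform \cite{FL,FM}. For Hamiltonians $H_{P}(P)+H_{g}(g)$ on $SO(3)$ they obtained a first order path integral and a closed formula for its quantum corrections. Raasakka \cite{Raasakka} extended the construction to other groups, and the link between plane waves and operator orderings was worked out in \cite{GOR}. Recently Beauvillain, Oblak and Petropoulos \cite{BOP1,BOP2} included winding sectors and computed Euler--Arnold propagators to two loops. These path integrals are formal. The key step in \cite{OR,Raasakka} replaces each time slice by an ordinary exponential that agrees with it to first order in the time step. The new slice is not unitary, and its powers need not stay bounded.

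Rigorous real-time results cover different ground. The phase space constructions of \cite{KK,NK} concern $\mathbb{R}^{d}$, as does the different slicing of \cite{Dynin}. On compact manifolds Fukushima \cite{Fukushima}, extending Miyanishi \cite{Miyanishi}, proved convergence for $-\frac{\hbar^{2}}{2}\Delta+V$. His slice is cut off near the diagonal and is built from the exact classical action and its Van Vleck determinant, so the classical boundary value problem has to be solved first. Drago, Mazzucchi and Moretti \cite{DMM} treated compact groups with bi-invariant metrics, for finite combinations of Laplace eigenfunctions. We know of no convergence theorem for the path integral of \cite{OR}, nor of one for Hamiltonians of order above two on a curved space.

Here we prove such a theorem, for all compact groups and all elliptic Hamiltonians, including the mixed terms left aside in \cite{OR}. The slice is explicit and uses no classical solution. What decides convergence is whether $H\star H$ lies below $H^{2}$ on average along the classical motion. This can always be arranged by a choice of operator ordering, but it fails for several of the orderings in use.

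Some ideas in the proofs are borrowed. The division into stability and consistency is that of Lax and Richtmyer \cite{LR}, also used in \cite{Fukushima}. Stability through dissipation and a G\aa rding inequality comes from the theory of difference schemes \cite{Kreiss,LN}. The passage to time averages follows the treatment of damped waves in \cite{Sjostrand}, and our change of variables is a form of Kuranishi's trick. Observable bounds uniform in $\hbar$ are known for unitary splitting methods \cite{GJP,LL,BF}.

Section \ref{sec:class} describes the classical mechanics of one time step. In Section \ref{sec:qm} we define the quantization maps (Subsection \ref{sec:op}) and the path integral (Subsection \ref{sec:pi}). We prove convergence in Subsection \ref{sec:conv}, study the semi-classical limit in Subsection \ref{sec:semi}, and prove divergence in Subsection \ref{sec:div}. Subsection \ref{sec:top} treats rigid bodies, and Section \ref{sec:concl} concludes.

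\section{Classical mechanics on $G$}\label{sec:class}

\subsection{Phase space and Hamiltonians}
Let $G$ be a compact connected Lie group of dimension $d$. We fix an $\mathrm{Ad}$-invariant inner product on its Lie algebra $\g$, and let $\dd g$ be the associated Haar measure. The left-invariant forms identify $T^{*}G$ with $G\times\g$, whose points we write as $(g,P)$. The bracket $\{H,f\}$ is the derivative of $f$ along the flow of $H$, and $\jb{P}=(1+|P|^{2})^{1/2}$.

Throughout, $H(g,P)$ is a real polynomial in $P$ of degree $m\ge2$, with coefficients smooth in $(g,\hbar)\in G\times[0,1]$. Its homogeneous part $H_{m}$ of top degree is assumed to be independent of $\hbar$ and positive for $P\neq0$. We write $\varphi_{t}$ for the flow of $H_{m}$. Euler's identity $P\cdot\prt_{P}H_{m}=mH_{m}$ gives a constant $c_{0}>0$ such that
\be\label{eq:ell}
|\prt_{P}H|\ge c_{0}\jb{P}^{m-1}\qquad\text{for large }|P| .
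\ee
The distance travelled in a time step $\epsilon$ is therefore measured by
\be
s:=\epsilon\jb{P}^{m-1}.
\ee

\subsection{Parametrization of a time step}
A non-commutative plane wave $e^{iY(g)\cdot P/\hbar}$ is specified by a smooth map $Y$ from a neighborhood of the unit element to $\g$, with $Y(g^{-1})=-Y(g)$ and $\dd Y_{e}=\mathrm{id}$. We call it equivariant if $Y(kgk^{-1})=\mathrm{Ad}_{k}Y(g)$. In these coordinates $\dd g=J(Y)\dd Y$, where $J$ is even and $J(0)=1$. To two nearby points $g,g'$ we assign the increment $Y=Y(g'^{-1}g)$ and the midpoint $\bar g=g'\exp[\frac12\log(g'^{-1}g)]$. Exchanging the points reverses $Y$ and preserves $\bar g$.

For estimates we use charts in which $\dd g$ is the Lebesgue measure. If $g,g'$ have coordinates $x,y$, Taylor's formula gives $Y=\Omega(x,y)(x-y)$ for a smooth matrix $\Omega$. Since $Y$ is odd under the exchange, we may take $\Omega(x,y)=\Omega(y,x)$. On the diagonal $\Omega$ is the Maurer--Cartan form, so $|\det\Omega(x,x)|=1$. For a function $f$ on phase space we put
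\be
\xi=\Omega(x,y)^{T}P,\qquad \tilde f(x,y,\xi)=f(\bar g,P).
\ee
Then $\tilde f$ is symmetric in $x,y$, and $\tilde f(x,x,\xi)$ is $f$ in canonical coordinates. We denote derivatives in the two position arguments by $\prt_{1},\prt_{2}$.

\subsection{Discrete classical dynamics}
The action of a step from $x$ to $y$ is $Y\cdot P-\epsilon H(\bar g,P)=(y-x)\cdot\xi-\epsilon\tilde H(y,x,\xi)$. It generates a canonical map $\K_{\epsilon}:(x,\zeta)\mapsto(y,\eta)$, a variational integrator in the sense of \cite{MW}:
\be\label{eq:K}
y=x+\epsilon\,\prt_{\xi}\tilde H,\qquad \zeta=\xi+\epsilon\,\prt_{2}\tilde H,\qquad \eta=\xi-\epsilon\,\prt_{1}\tilde H .
\ee
For $s$ below a fixed constant $s_{0}$, the first two equations are solved for $(y,\xi)$ by contraction in the norm $|y|+|\xi|/\jb{\zeta}$. Implicit differentiation shows that each $\epsilon$-derivative of the solution costs a factor $\jb{\zeta}^{m-1}$. We need three properties of $\K_{\epsilon}$.

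First, $\prt_{\epsilon}\K_{\epsilon}$ at $\epsilon=0$ is the Hamiltonian vector field of $H$. If $\phi$ is smooth, and homogeneous of degree $m-1$ for $|P|\ge1$, it follows that
\be\label{eq:phiK}
\epsilon\,\phi\circ\K_{\epsilon}=\epsilon\phi+\epsilon^{2}\{H_{m},\phi\}+O(s^{3}+s^{2}/\jb{P}).
\ee

Second, the symmetry of $\tilde H$ gives $\K_{-\epsilon}=\K_{\epsilon}^{-1}$. An error $\epsilon^{2}X$ relative to the exact flow would leave a term $2\epsilon^{2}X$ in $\K_{-\epsilon}\K_{\epsilon}$. Hence $\K_{\epsilon}$ agrees with the exact flow up to $O(\epsilon^{3})$ on compact sets.

Third, suppose that $H=H(P)$ and that $Y$ is equivariant. The increment $k=g'^{-1}g$ is fixed by $Y(k)=\epsilon\,\prt_{P}H$. The initial and final momenta, paired with $X\in\g$, are the derivatives at $t=0$ of $P\cdot Y(e^{tX}k)$ and $P\cdot Y(ke^{tX})$. Their difference is the derivative of $P\cdot Y(e^{tX}ke^{-tX})$, which is $P\cdot[X,Y(k)]$. Thus
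\be\label{eq:steady}
P_{\rm in}-P_{\rm out}=\epsilon\,[\prt_{P}H,P] .
\ee
So the steady rotations, defined by $[\prt_{P}H,P]=0$, survive the discretization exactly.

\section{Quantum mechanics on $G$}\label{sec:qm}

\subsection{Quantization maps and the $\star$-square}\label{sec:op}
Choose a real, even, smooth weight $w(Y)$ near $Y=0$, with $w(0)=1$. Choose also an even cutoff $\chi\in C_{c}^{\infty}(|Y|<1)$, with $0\le\chi\le1$ and $\chi=1$ near $0$, and a small number $\delta>0$. We quantize by a midpoint rule (compare \cite{Landsman}):
\be\label{eq:op}
\langle g|\Op(f)|g'\rangle=\chi(Y/\delta)\,\frac{w(Y)}{J(Y)}\int\frac{\dd^{d}P}{(2\pi\hbar)^{d}}\,e^{iY\cdot P/\hbar}f(\bar g,P).
\ee
The choice $w=J$ leaves the bare Haar measure, as in \cite{OR,Raasakka}. For $Y=\log$, the weight $w=1$ gives the symmetric ordering and $w=J^{1/2}$ the Duflo ordering. In a chart the kernel (\ref{eq:op}) reads
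\be\label{eq:oploc}
\chi(Y/\delta)\,a(x,y)\int\frac{\dd^{d}\xi}{(2\pi\hbar)^{d}}\,e^{i(x-y)\cdot\xi/\hbar}\tilde f(x,y,\xi),\qquad a=\frac{w}{J|\det\Omega|},
\ee
where $a$ is symmetric and $a(x,x)=1$. We have $\Op(f)^{*}=\Op(\bar f)$, and $\hat P_{i}=\Op(P_{i})$ is $-i\hbar$ times a left-invariant vector field.

If $f$ is a polynomial in $P$, then $\Op(f)$ is a differential operator with the same leading part, independent of $\chi$ and $\delta$. By induction on the degree, every symmetric differential operator is $\Op(f)$ for exactly one real polynomial $f$. Let $\hat H$ be a symmetric polynomial in the $\hat P_{i}$, with coefficients and leading part as in Section \ref{sec:class}, and let $H_{\star}$ be its symbol for $w=1$. Integration by parts turns $Y$ into $i\hbar\prt_{P}$. So $\hat H=\Op(H)$ for the quantum corrected Hamiltonian
\be\label{eq:Hq}
H=w(i\hbar\prt_{P})^{-1}H_{\star},
\ee
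where the Taylor series of $1/w$ terminates on polynomials. For $w=J$ this is the formula of \cite{OR,Raasakka}. Being elliptic, $\hat H$ is essentially self-adjoint, and we put $U(t)=e^{-it\hat H/\hbar}$.

Define $\Op(f\star f')=\Op(f)\Op(f')$ on polynomials. By symmetry, $a\tilde f$ differs from $f(\frac{x+y}{2},\xi)$ by terms quadratic in $x-y$. After two integrations by parts, $\Op(f)$ therefore differs from the Weyl quantization in the chart by $\hbar^{2}$ times an operator two orders lower. The Moyal expansion now gives
\be\label{eq:star}
f\star f'=ff'+\frac{\hbar}{2i}\{f,f'\}+\hbar^{2}B(f,f'),\qquad \deg B(f,f')\le\deg f+\deg f'-2 .
\ee
Each further power of $\hbar$ lowers the degree by one. In particular
\be\label{eq:r}
H\star H=H^{2}+\hbar^{2}\big(r+\text{terms of lower degree in }P\big),
\ee
where $r(g,P)$ is real and homogeneous of degree $2m-2$, and depends only on $H_{m}$, $Y$ and $w$.

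Multiplying $w$ by a second weight $u$ conjugates the $\star$-product by $u(i\hbar\prt_{P})=1-\frac{\hbar^{2}}{2}u''(\prt_{P},\prt_{P})+\ldots$, where $u''$ is the Hessian at $0$. The Leibniz rule then gives
\be\label{eq:shift}
r_{wu}=r_{w}+u''(\prt_{P}H_{m},\prt_{P}H_{m}).
\ee
Finally, we define the largest long-time average of $r$,
\be\label{eq:Gamma}
\Gamma=\lim_{T\to\infty}\ \max_{H_{m}(z)=1}\ \frac1T\int_{0}^{T}r(\varphi_{t}z)\,\dd t .
\ee
The limit exists by subadditivity.

\subsection{Path integral and composition of time slices}\label{sec:pi}
The time slice is $F=F(\epsilon)=\Op(e^{-i\epsilon H/\hbar})$. Its $N$-th power is the first order path integral
\begin{align}
\langle g_{N}|F^{N}|g_{0}\rangle={}&\int\prod_{k=1}^{N-1}\dd g_{k}\prod_{k=0}^{N-1}\frac{\dd^{d}P_{k}}{(2\pi\hbar)^{d}}\,\chi(Y_{k}/\delta)\frac{w(Y_{k})}{J(Y_{k})}\nonumber\\
&\times\exp\Big\{\frac{i}{\hbar}\sum_{k=0}^{N-1}\big[Y_{k}\cdot P_{k}-\epsilon H(\bar g_{k},P_{k})\big]\Big\},\label{eq:pi}
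\end{align}
where $Y_{k}$ and $\bar g_{k}$ are the increment and the midpoint of the step from $g_{k}$ to $g_{k+1}$. The momentum integrals are oscillatory integrals over all of $\g$, and are done first. The measure factor depends on neither $\epsilon$ nor $\hbar$. We say that the path integral \emph{converges} if $F(t/N)^{N}\psi\to U(t)\psi$ for every $\psi\in L^{2}(G)$, uniformly on bounded intervals of $t\ge0$. Otherwise we say that it \emph{diverges}.

\emph{Symbol classes.} Let $S^{k}$ consist of the functions $b$ of positions, $\xi$, $\epsilon$ and $\hbar$ such that
\be
|\prt_{x}^{\alpha}\prt_{\xi}^{\beta}\prt_{\epsilon}^{l}b|\le C_{\alpha\beta l}\jb{\xi}^{k-|\beta|+l(m-1)},\qquad 0\le\epsilon\le\epsilon_{0},\quad 0<\hbar\le1 .
\ee
A family of operators is \emph{negligible} if its kernel is $O(\hbar^{\infty})$ together with all derivatives in $g,g',\epsilon$. Let $\Psi^{k}$ consist of the families that are, up to negligible ones, finite sums of operators with kernels $(2\pi\hbar)^{-d}\int e^{i(x-y)\cdot\xi/\hbar}b(x,y,\xi)\dd\xi$, where $b\in S^{k}$ is supported in a chart. The principal symbol $\sigma(A)$ is $b(x,x,\xi)$ modulo $\hbar S^{k-1}$. If $A\in\Psi^{k}$, then $\prt_{\epsilon}^{l}A$ is a bounded family of ordinary semi-classical pseudodifferential operators of order $k+l(m-1)$. Constants may depend on $\delta$ unless we say otherwise.

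We put $\|\psi\|_{k}=\|\jb{\hat P}^{k}\psi\|$, and use these standard facts about the ordinary calculus \cite{Zworski,DZ}.
\begin{itemize}
\item[(i)] Under products, orders add and principal symbols multiply. A commutator gains one order and a factor $\hbar$. The operator $\jb{\hat P}^{k}$ has order $k$ and principal symbol $\jb{P}^{k}$.
\item[(ii)] An operator of order $k$ satisfies $\|A\psi\|_{l}\le C\|\psi\|_{l+k}$, with $C$ controlled by finitely many symbol seminorms.
\item[(iii)] (G\aa rding.) A bounded self-adjoint family of order $0$, with principal symbols at least $2c>0$ for $|P|\ge R$, satisfies $A\ge c-C\jb{\hat P}^{-1}$.
\item[(iv)] If $A$ has order $0$ and its principal symbol tends locally uniformly to $b$ as $\hbar\to0$, then $\liminf_{\hbar\to0}\|A\|\ge\sup|b|$.
\end{itemize}

\emph{Large momenta do not contribute.} For a polynomial $f$ let $F_{f}=\Op(fe^{-i\epsilon H/\hbar})$. Take $\theta\in C_{c}^{\infty}((-2,2))$, with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Put $\Theta_{K}=\theta(s/K\delta)$ and fix $K=2/c_{0}$. On the support of $1-\Theta_{K}$ we have $s\ge K\delta$, so $|P|$ is large if $\epsilon_{0}=\epsilon_{0}(\delta)$ is small. By (\ref{eq:ell}) and $|Y|\le\delta$,
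\be\label{eq:nonstat}
|Y-\epsilon\,\prt_{P}H|\ge c_{0}s/2
\ee
there. Each integration by parts in $P$ then gains $C\hbar/\jb{P}$, and $\jb{P}^{-1}\le C\epsilon^{1/(m-1)}$. This part of $F_{f}$ is therefore negligible, and vanishes to all orders at $\epsilon=0$. What remains has the kernel
\be\label{eq:Floc}
\int\frac{\dd^{d}\xi}{(2\pi\hbar)^{d}}\,e^{i[(x-y)\cdot\xi-q(x,y,\xi)]/\hbar}\,b_{f}(x,y,\xi),\qquad b_{f}=\chi(Y/\delta)\,a\tilde f\,\tilde\Theta_{K},\quad q=\epsilon\tilde H\tilde\Theta_{2K}.
\ee
Inserting $\Theta_{2K}$ changes nothing on the support of $b_{f}$. We extend $q$ to all $x,y\in\mathbb{R}^{d}$ with a fixed cutoff. Then $b_{f}\in S^{\deg f}$, $q\in S^{1}$, and
\be\label{eq:qsmall}
|\prt_{x,y}^{\alpha}\prt_{\xi}^{\beta}q|\le C_{\alpha\beta}\,\delta\,\jb{\xi}^{1-|\beta|},\qquad C_{\alpha\beta}\text{ independent of }\delta .
\ee
For small $\delta$ and large $\xi$, the $x$- and $y$-gradients of the phase are both comparable to $|\xi|$. Integration by parts shows that $F_{f}$, its adjoint and their $\epsilon$-derivatives act on $C^{\infty}(G)$ with bounds polynomial in $1/\hbar$. So their products with negligible operators are negligible. Moreover, on smooth functions,
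\be\label{eq:taylor}
\prt_{\epsilon}^{l}F\big|_{\epsilon=0}=(-i/\hbar)^{l}\,\Op(H^{l}).
\ee

\emph{Composition.} Let $A\in\Psi^{k}$. We compute $F_{f}^{*}AF_{f'}$ for small $\delta$. By a partition of unity we may assume that $A$ has an amplitude $\alpha(y,y',\eta)$ supported well inside one chart. The kernel at $(x,z)$ is then
\be
\int\frac{\dd y\,\dd y'\,\dd\xi\,\dd\eta\,\dd\xi'}{(2\pi\hbar)^{3d}}\,e^{i\Phi/\hbar}\,\overline{b_{f}(y,x,\xi)}\,\alpha(y,y',\eta)\,b_{f'}(y',z,\xi'),
\ee
\be
\Phi=(x-y)\cdot\xi+(y-y')\cdot\eta+(y'-z)\cdot\xi'+q(y,x,\xi)-q(y',z,\xi').
\ee
Where $|\eta-\xi|+|\xi'-\xi|\ge\jb{\xi}/10$, the bound (\ref{eq:qsmall}) gives $|\prt_{y}\Phi|+|\prt_{y'}\Phi|\ge c(\jb{\xi}+\jb{\eta}+\jb{\xi'})$. Integration by parts in $y,y'$ makes this region negligible. We may thus insert a cutoff to $|\eta-\xi|+|\xi'-\xi|\le\jb{\xi}/5$.

Let $q_{1},q_{2},q_{3}$ be the averages of $\prt_{1}q,\prt_{2}q,\prt_{\xi}q$ over the segment from $(y',z,\xi')$ to $(y,x,\xi)$. The difference of the two $q$'s in $\Phi$ equals $(y-y')\cdot q_{1}+(x-z)\cdot q_{2}+(\xi-\xi')\cdot q_{3}$. In the variables
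\be
u=y-y',\quad v=y'-z-q_{3},\quad p=\eta-\xi+q_{1},\quad p'=\xi'-\xi,\quad \zeta=\xi+q_{2},
\ee
the phase becomes exactly
\be\label{eq:phase}
\Phi=(x-z)\cdot\zeta+u\cdot p+v\cdot p' .
\ee

To invert this change of variables, fix $x,z,u,v,p',\zeta$ with $|p'|\le\jb{\zeta}/3$. By (\ref{eq:qsmall}), the map $(y',\xi)\mapsto(z+v+q_{3},\zeta-q_{2})$ is a contraction of $\mathbb{R}^{d}\times\{|\xi-\zeta|\le\jb{\zeta}/10\}$ in the norm $|y'|+|\xi|/\jb{\zeta}$, with constant $O(\delta)$. Its fixed point gives $y'$ and $\xi$, and then $y,\xi',\eta$ follow. Every point in the support of the integrand arises in this way, since $|\zeta-\xi|\le C\delta\jb{\xi}$ there. Implicit differentiation shows that $y'$ and $\xi$ obey the estimates of $S^{0}$ and $S^{1}$, with $(\zeta,p')$ as the momentum variables. The Jacobian is $\det\prt(v,\zeta)/\prt(y',\xi)=1+O(\delta)$.

The kernel is therefore pseudodifferential, with amplitude
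\be
b(x,z,\zeta)=\int\frac{\dd u\,\dd v\,\dd p\,\dd p'}{(2\pi\hbar)^{2d}}\,e^{i(u\cdot p+v\cdot p')/\hbar}\,\beta .
\ee
Here $\beta$ is a symbol of order $k'=k+\deg f+\deg f'$, supported where $u,v$ are bounded and $|p|+|p'|\le\jb{\zeta}$. Rescale $p$ and $p'$ by $\jb{\zeta}$. The integral then has a fixed non-degenerate quadratic phase and the small parameter $\hbar/\jb{\zeta}$. Stationary phase, applied to $\beta$ and its derivatives, gives $b-\beta|_{u=v=p=p'=0}\in\hbar S^{k'-1}$.

For $x=z$, the equations $u=v=p=p'=0$ are those of (\ref{eq:K}). We have proved that, uniformly for bounded families of $A$,
\be\label{eq:comp}
F_{f}^{*}AF_{f'}\in\Psi^{k+\deg f+\deg f'},\qquad \sigma(F^{*}AF)=\rho\cdot\sigma(A)\circ\K_{\epsilon},
\ee
where $\rho=\chi(Y/\delta)^{2}\rho_{0}$ and
\be\label{eq:rho0}
\rho_{0}=a(y,x)^{2}\,\det\begin{pmatrix}1-\epsilon\,\prt_{1}\prt_{\xi}\tilde H&-\epsilon\,\prt_{\xi}^{2}\tilde H\\ \epsilon\,\prt_{1}\prt_{2}\tilde H&1+\epsilon\,\prt_{\xi}\prt_{2}\tilde H\end{pmatrix}^{-1},
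\ee
all evaluated on the solution of (\ref{eq:K}). We dropped $\Theta_{K}$, since by (\ref{eq:nonstat}) it equals $1$ at every stationary point with $|Y|\le\delta$. The function $\rho$ is extended by zero, and $s\le C\delta$ on its support with $C$ independent of $\delta$. For a Hamiltonian with frozen coefficients, $\rho$ is the $\hbar\to0$ limit of the symbol of $F^{*}F$, so it does not depend on the chart.

\emph{The gain in one step.} The function $\rho_{0}$ is defined for $s\le s_{0}$, does not depend on $\delta$, and satisfies $\prt_{\epsilon}^{l}\rho_{0}=O(\jb{P}^{l(m-1)})$. At $\epsilon=0$ it equals $1$. Its first derivative vanishes there, because symmetry gives $\prt_{1}a=0$ and $\prt_{1}\tilde H=\prt_{2}\tilde H$ on the diagonal. By (\ref{eq:taylor}),
\be
\tfrac12\,\prt_{\epsilon}^{2}(F^{*}F)\big|_{\epsilon=0}=\hbar^{-2}\,\Op(H\star H-H^{2}).
\ee
Comparing principal symbols by means of (\ref{eq:r}) and (\ref{eq:comp}), we find
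\be\label{eq:rho}
\rho_{0}=1+\epsilon^{2}r+O(s^{3}+s^{2}/\jb{P}),
\ee
with constants independent of $\delta$. If $H=H_{m}$, the last term is absent by homogeneity. Since $\epsilon^{2}r$ is of order $s^{2}$, the gain does not become small with $\epsilon$ at the momenta where $s$ is fixed. This is why agreement to first order in $\epsilon$ is not enough.

\subsection{Convergence}\label{sec:conv}
We now assume that $\Gamma<0$.

\emph{Stability.} Choose $T$ so that $\bar r=\frac1T\int_{0}^{T}r\circ\varphi_{t}\,\dd t$ is negative on $\{H_{m}=1\}$. On that surface define
\be
\phi=\int_{0}^{T}(1-t/T)\,r\circ\varphi_{t}\,\dd t .
\ee
Integration by parts gives $r+\{H_{m},\phi\}=\bar r$. Extend $\phi$ homogeneously with degree $m-1$, and smooth it inside $|P|<1$. For some $\gamma>0$ we then have $r+\{H_{m},\phi\}\le-2\gamma\jb{P}^{2m-2}$ for $|P|\ge1$. By (\ref{eq:phiK}) and (\ref{eq:rho}) there are $s_{1}$ and $R$, independent of $\delta$, such that
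\be\label{eq:decrease}
\rho_{0}\,(1+\epsilon\phi)\circ\K_{\epsilon}\le1+\epsilon\phi-\gamma s^{2}\qquad\text{for }s\le s_{1},\ |P|\ge R .
\ee

Take $K'$, independent of $\delta$, so that $\Theta_{K'}=1$ on the support of $\rho$ and on its image under $\K_{\epsilon}$. Let $\mu=1+\epsilon\phi\,\Theta_{K'}$. Let $W\in\Psi^{0}$ be the quantization (\ref{eq:op}) of $\mu$, taken with a fixed cutoff that does not depend on $\delta$. The seminorms of $\mu-1$ that involve no $\epsilon$-derivatives are $O(\delta)$. By (ii) we can fix $\delta$ so small that
\be
\tfrac12\le\mu\le2,\qquad \tfrac12\le W\le2,\qquad s\le s_{1}\ \text{ on the support of }\rho .
\ee

By (\ref{eq:comp}), the self-adjoint family $E=W-F^{*}WF$ lies in $\Psi^{0}$ and has principal symbol $e=\mu-\rho\,\mu\circ\K_{\epsilon}$. For $|P|\ge R$ we have $e\ge\gamma s^{2}$ on the support of $\rho$, by (\ref{eq:decrease}) and $\rho\le\rho_{0}$. Off that support, $e\ge\frac12$.

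Both $E$ and $\prt_{\epsilon}E$ vanish at $\epsilon=0$, because $F(0)=W(0)=1$ and $\prt_{\epsilon}F(0)=-i\hat H/\hbar$ is antisymmetric. The same holds for $e$. By Taylor's formula, $\epsilon^{-l}E$ is thus a bounded family of order $l(m-1)$ with principal symbol $\epsilon^{-l}e$, for $l=0,1,2$. With $L=\jb{\hat P}^{1-m}$, it follows that
\be
E'=(1+L/\epsilon)\,E\,(1+L/\epsilon)
\ee
is a bounded family of order $0$. Its principal symbol is $(1+1/s)^{2}e$, which is at least $\min(\gamma,\frac12)$ for $|P|\ge R$. By (iii), $E'\ge c-C\jb{\hat P}^{-1}\ge-C'L^{2}$. Hence
\be
E\ge-C'L^{2}(1+L/\epsilon)^{-2}\ge-C'\epsilon^{2}.
\ee
This gives $F^{*}WF\le(1+2C'\epsilon^{2})W$, and by iteration
\be\label{eq:stab}
\|F^{n}\|\le2e^{C'n\epsilon^{2}}\qquad\text{for all }n .
\ee

\emph{Consistency.} The failure of $F$ to solve the Schr\"odinger equation is
\be
Z=i\hbar\,\prt_{\epsilon}F-\hat HF=F_{H}-\hat HF .
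\ee
By (\ref{eq:comp}), $Z^{*}Z\in\Psi^{2m}$. By (\ref{eq:taylor}), the coefficient of $\epsilon^{l}$ in the Taylor series of $Z$ is $(-i/\hbar)^{l}\Op(H^{l+1}-H\star H^{l})/l!$. Since $\{H,H^{l}\}=0$, equation (\ref{eq:star}) shows that the series begins with $\epsilon\hbar Z_{1}+\epsilon^{2}Z_{2}$. Here $Z_{1}=i\,\Op(B(H,H))$ and $Z_{2}=\frac12\Op(B(H,H^{2}))$ are bounded families of orders $2m-2$ and $3m-2$. Taylor's formula for $Z^{*}Z$ now reads
\be
Z^{*}Z=\epsilon^{2}\hbar^{2}Z_{1}^{*}Z_{1}+\epsilon^{3}\hbar\,(Z_{1}^{*}Z_{2}+Z_{2}^{*}Z_{1})+\epsilon^{4}Z_{4},
\ee
with $Z_{4}$ a bounded family of order $2m+4(m-1)=6m-4$. Therefore $\|Z\psi\|\le C(\epsilon\hbar+\epsilon^{2})\|\psi\|_{3m}$. Integrating $i\hbar\,\prt_{\epsilon}[U(-\epsilon)F\psi]=U(-\epsilon)Z\psi$, we get
\be\label{eq:cons}
\|F\psi-U(\epsilon)\psi\|\le C(\epsilon^{2}+\epsilon^{3}/\hbar)\|\psi\|_{3m}.
\ee

By ellipticity, $\|\psi\|_{3m}$ is equivalent to $\|\hat H^{3}\psi\|+\|\psi\|$, uniformly in $\hbar$. The latter norm is conserved by $U(t)$. We insert (\ref{eq:stab}) and (\ref{eq:cons}) into
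\be
F^{N}-U(N\epsilon)=\sum_{k=0}^{N-1}F^{N-1-k}\,[F-U(\epsilon)]\,U(k\epsilon),
\ee
and pass to general $\psi\in L^{2}(G)$ by density. This proves our main result.

\medskip\noindent\textbf{Result 1.} \emph{Let $\Gamma<0$. For every sufficiently small $\delta$ the path integral (\ref{eq:pi}) converges. There are $C$ and $\epsilon_{0}>0$ such that, for $0<\hbar\le1$, $\epsilon=t/N\le\epsilon_{0}$ and $t\le1/\epsilon$,}
\be\label{eq:main}
\|F^{N}\|\le C,\qquad \|F^{N}\psi-U(t)\psi\|\le Ct\,(\epsilon+\epsilon^{2}/\hbar)\,\|\psi\|_{3m}.
\ee

The hypothesis can always be met. By (\ref{eq:shift}), multiplying the weight by $e^{-\kappa|Y|^{2}}$ lowers $r$ by $2\kappa|\prt_{P}H_{m}|^{2}$, and $\prt_{P}H_{m}\neq0$ for $P\neq0$. Together with (\ref{eq:Hq}) this gives:

\medskip\noindent\textbf{Result 2.} \emph{Let $\hat H$ be any Hamiltonian operator as in Subsection \ref{sec:op}, and $Y$ any plane wave. Let $r_{J}$ be the function (\ref{eq:r}) for $w=J$, and take $2\kappa>\max_{|P|=1}r_{J}/|\prt_{P}H_{m}|^{2}$. For small $\delta$, the path integral with measure factor $\chi(Y/\delta)e^{-\kappa|Y|^{2}}$ and real Hamiltonian}
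\be
H=e^{-\kappa\hbar^{2}\Delta_{P}}\,J(i\hbar\prt_{P})^{-1}H_{\star}
\ee
\emph{converges to $e^{-it\hat H/\hbar}$, with the bounds (\ref{eq:main}).}

\subsection{Semi-classical analysis}\label{sec:semi}
The bound (\ref{eq:main}) on wave functions is small when $N\gg\hbar^{-1/2}$. For observables no such relation is needed.

Let $b\in C_{c}^{\infty}(T^{*}G)$ and $A_{t}=U(-t)\Op(b)U(t)$. Let $\Phi_{t}$ be the flow of $H|_{\hbar=0}$. Egorov's theorem \cite{Zworski} states that, for $0\le t\le T$, the $A_{t}$ form a bounded family of every order, and that $\|A_{t}-\Op(b\circ\Phi_{t})\|\le C\hbar$.

We apply (\ref{eq:comp}) to $A_{t}$, regarded as an operator of order $2-2m$. It shows that $\prt_{\epsilon}^{2}(F^{*}A_{t}F)$ is bounded on $L^{2}$, uniformly in $\epsilon$, $t$ and $\hbar$. By (i), so is $\prt_{t}^{2}A_{t}=-\hbar^{-2}[\hat H,[\hat H,A_{t}]]$. Both $F^{*}A_{t}F$ and $A_{t+\epsilon}$ therefore equal $A_{t}+\frac{i\epsilon}{\hbar}[\hat H,A_{t}]+O(\epsilon^{2})$ in norm. We insert this and (\ref{eq:stab}) into
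\be
F^{*N}A_{0}F^{N}-A_{N\epsilon}=\sum_{k=0}^{N-1}F^{*(N-1-k)}\,\big[F^{*}A_{k\epsilon}F-A_{(k+1)\epsilon}\big]\,F^{N-1-k}.
\ee

\medskip\noindent\textbf{Result 3.} \emph{Under the hypotheses of Result 1, for $t\le T$ and with $C=C(b,T)$ independent of $\hbar$,}
\begin{align}
\|F^{*N}\Op(b)F^{N}-U(-t)\Op(b)U(t)\|&\le C\epsilon,\\
\|F^{*N}\Op(b)F^{N}-\Op(b\circ\Phi_{t})\|&\le C(\epsilon+\hbar).
\end{align}

The path integral thus reproduces the classical motion, as argued by variation of the action in \cite{OR}. The limits $N\to\infty$ and $\hbar\to0$ may be taken in either order, or jointly at any relative speed.

\subsection{Divergence}\label{sec:div}
We now drop the assumption on $\Gamma$. We fix $\hbar$ and any $\delta$ small enough for (\ref{eq:comp}).

Let $\tau>0$ be small, put $\epsilon=\tau h^{m-1}$, and substitute $P\to P/h$ in the momentum integral. This turns $F(\epsilon)$ into the time slice with step $\tau$, Planck constant $h\hbar$ and Hamiltonian $h^{m}H(g,P/h)$. The coefficients of the latter stay bounded, and it tends to $H_{m}$ as $h\to0$. Applying (\ref{eq:comp}) $n$ times, and then (iv), we obtain for each fixed $n$
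\be\label{eq:lower}
\liminf_{\epsilon\to0}\|F(\epsilon)^{n}\|^{2}\ge\sup_{z}\prod_{k=0}^{n-1}\rho(\K_{\tau}^{k}z).
\ee
Here $\rho$ and $\K_{\tau}$ are those of $H_{m}$ with step $\tau$. On any compact set and for small $\tau$, the cutoff $\chi$ equals $1$, and $\log\rho=\tau^{2}r+O(\tau^{3})$. The product is unbounded in two situations.

(a) Suppose that $f\ge0$ is smooth and compactly supported in $P\neq0$, that $\{H_{m},f\}=0$, and that $\int fr>0$ in the Liouville measure. In one step, $f$ and $H_{m}$ change by $O(\tau^{3})$. Given $\Lambda>0$, let $n=\lfloor\Lambda/\tau^{2}\rfloor$. For small $\tau$, the orbits that start in the support of $f$ then stay in a fixed energy shell for $n$ steps. Since $\K_{\tau}$ preserves the Liouville measure,
\be
\int f\,\log\rho\circ\K_{\tau}^{k}=\int f\circ\K_{\tau}^{-k}\,\log\rho=\tau^{2}\int fr+O(\tau^{3}+k\tau^{5}).
\ee
The sum over $k<n$ is $\Lambda\int fr+O(\tau)$. The logarithm of the right side of (\ref{eq:lower}) is thus at least $\Lambda\int fr/\int f-O(\tau)$, and $\Lambda$ is arbitrary.

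(b) Suppose that $H_{m}=H_{m}(P)$, that $Y$ is equivariant, and that $r(P)>0$ at some steady rotation $P$. By (\ref{eq:steady}), $\K_{\tau}$ preserves a set $G\times\{P_{\rm in}\}$ with $P_{\rm in}=P+O(\tau)$. On this set $\rho$ is constant, by left invariance, and exceeds $1$ for small $\tau$. The product in (\ref{eq:lower}) then grows exponentially with $n$.

In both cases there are $N_{k}\to\infty$ and $t_{k}\to0$ with $\|F(t_{k}/N_{k})^{N_{k}}\|\to\infty$. The uniform boundedness principle gives:

\medskip\noindent\textbf{Result 4.} \emph{In cases (a) and (b) the path integral diverges, for every $\hbar$ and all small $\delta$. For a dense set of $\psi\in L^{2}(G)$ and every $T>0$,}
\be
\limsup_{N\to\infty}\ \sup_{0<t\le T}\|F(t/N)^{N}\psi\|=\infty .
\ee
\emph{Case (a) applies in particular if the Liouville average of $r$ over $\{H_{m}=1\}$ is positive.}

\subsection{Euler--Arnold systems and rigid bodies on $SO(3)$}\label{sec:top}
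Let $H_{m}$ depend only on $P$. The terms of lower degree remain arbitrary, so for $m=2$ potentials and magnetic fields are included. Put $V=\prt_{P}H_{m}$ and $A=\prt_{P}^{2}H_{m}$. In the coordinates $Y$ the group law is
\be
Y\oplus Y'=Y+Y'+\tfrac12[Y,Y']+B_{3}(Y,Y')+\ldots,
\ee
with $B_{3}$ cubic. For $w=1$, plane waves multiply by this law. So $f\star f'$ is obtained by applying $\exp[\frac{i}{\hbar}P\cdot(Y\oplus Y'-Y-Y')]$ to $ff'$, with $Y=-i\hbar\prt$ acting on $f$ and $Y'=-i\hbar\prt'$ acting on $f'$. The terms of order $\hbar^{2}$, together with (\ref{eq:shift}), give
\be\label{eq:rgen}
r=\tfrac18\tr(A\,\ad_{P}A\,\ad_{P})-P\cdot B_{3}(\prt,\prt')\,H_{m}(P)H_{m}(P')\big|_{P'=P}+w''(V,V).
\ee
For $Y=\log$ we have $B_{3}=\frac{1}{12}([Y,[Y,Y']]+[Y',[Y',Y]])$ and $J=1+\frac{1}{24}\tr\,\ad_{Y}^{2}+\ldots$. With $w=J^{\nu}$ this yields
\be\label{eq:rlog}
r=\tfrac18\tr(A\,\ad_{P}A\,\ad_{P})-\tfrac16\tr(A\,\ad_{P}\ad_{V})+\tfrac{\nu}{12}\tr\,\ad_{V}^{2}.
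\ee

\emph{Simple groups.} Let $\g$ be simple and $H_{2}=\frac12P\cdot AP$, so that $A$ is the inverse of the inertia tensor. For $A=1$, (\ref{eq:rlog}) gives $r=\frac{2\nu-1}{24}\tr\,\ad_{P}^{2}$. This is negative for $\nu=1$. By Result 1, the bare Haar measure gives a convergent path integral for all metrics close to the bi-invariant one.

For general $A$, let $\alpha$ be its largest eigenvalue, and take $P\neq0$ in the corresponding eigenspace $\g_{\alpha}$. This is a steady rotation. With $Q=\ad_{P}=-Q^{T}$, (\ref{eq:rlog}) becomes
\be
24\,r=\begin{cases}\tr\big[A\,Q\,(4\alpha-3A)\,Q^{T}\big],&\nu=0,\\[2pt] \tr\big[(\alpha-A)\,Q\,(3A-\alpha)\,Q^{T}\big],&\nu=\frac12 .\end{cases}
\ee
The first expression is always positive. If $A>\alpha/3$, the second is positive unless $[P,\g]\subset\g_{\alpha}$. If that inclusion holds for all $P\in\g_{\alpha}$, then $\g_{\alpha}$ is an ideal, and $A$ is a multiple of the identity.

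By Result 4, the symmetric ordering therefore diverges for every left-invariant metric. The Duflo ordering has $r=0$ for the free particle. It diverges for every other left-invariant metric whose largest moment of inertia is less than three times the smallest.

\emph{Rigid bodies.} Identify $\mathfrak{so}(3)$ with $(\mathbb{R}^{3},\times)$, and let $H_{2}=\sum_{a}P_{a}^{2}/2I_{a}$ with $I_{1}\le I_{2}\le I_{3}$. For each axis $a$, let $u$ and $v$ be the ratios of $I_{a}$ to the other two moments. Then $V_{a}=P_{a}/I_{a}$ and
\be
\tr(A\,\ad_{P}A\,\ad_{P})=-2\sum_{a}uv\,V_{a}^{2},\qquad \tr(A\,\ad_{P}\ad_{V})=-\sum_{a}(u+v)V_{a}^{2}.
\ee
Hence (\ref{eq:rlog}) takes the form $r=\sum_{a}r_{a}V_{a}^{2}$, with
\be
12\,r_{a}=2(u+v)-3uv-2\nu .
\ee
The principal axes are steady rotations, so Results 1 and 4 meet. The path integral converges if all $r_{a}$ are negative, and diverges if one of them is positive.

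For $\nu=1$ we have $12r_{a}=-2(1-u)(1-v)-uv$, which can be positive only on the middle axis. There is convergence if
\be
I_{2}^{2}>2(I_{2}-I_{1})(I_{3}-I_{2}),
\ee
and divergence under the reverse inequality. A physical body has $I_{3}-I_{2}\le I_{1}$, so the right side is at most $I_{2}^{2}/2$. Exponential coordinates with the Haar measure therefore work for every physical rigid body.

For $\nu=\frac12$ and $I_{2}=I_{3}=kI_{1}$, we find $12r_{1}=-(1-1/k)(1-3/k)$ and $12r_{2}=12r_{3}=1-k$. The Duflo ordering converges for $k>3$, so the constant three above is sharp on $SO(3)$.

\emph{The plane waves of \cite{OR}.} In the present units, which correspond to $l_{\circ}=2$ there, $Y=2\sin(\vartheta/2)\,\vec n$ for a rotation by the angle $\vartheta$ about $\vec n$. Then $J=(1-|Y|^{2}/4)^{-1/2}$, and quaternion multiplication gives $B_{3}=-\frac18(|Y'|^{2}Y+|Y|^{2}Y')$. The middle term of (\ref{eq:rgen}) becomes $\frac14(\tr A)\,P\cdot V$. For $w=Je^{-\kappa|Y|^{2}}$ we obtain
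\be
4\,r_{a}=3-(1-u)(1-v)-8\kappa .
\ee
For $\kappa=0$, the measure of \cite{OR}, this is at least $2$ on the first axis. The localized path integral thus diverges for every rigid body. For the free particle it diverges when $\kappa<\frac38$ and converges when $\kappa>\frac38$.

The formula in \cite{OR} has no cutoff, and this makes matters worse. For a free particle with $I_{a}=1$, its slice is, up to a constant phase, convolution with $(2\pi i\hbar\epsilon)^{-3/2}e^{i|Y|^{2}/2\hbar\epsilon}$. On the spin $j$ subspace it acts as the number
\be
\frac{16\pi\,(2\pi i\hbar\epsilon)^{-3/2}}{2j+1}\int_{0}^{\pi}e^{i(1-\cos\vartheta)/\hbar\epsilon}\,\sin\frac{(2j+1)\vartheta}{2}\,\sin\frac{\vartheta}{2}\,\dd\vartheta .
\ee
The phase is stationary at $\vartheta=0$, which contributes $O(1)$, and also at $\vartheta=\pi$. The second point gives the modulus $4/[(2j+1)\hbar\epsilon]+O(1)$. Hence $\|F(t/N)^{N}\psi\|\to\infty$ for every $t>0$ and every $\psi\neq0$. This does not affect the earlier expression in \cite{OR} in terms of $\star$-exponentials, which is exact for the free particle.

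\section{Conclusions}\label{sec:concl}
The non-commutative first order path integral can be made into a convergent formula for the propagator, on every compact Lie group and for elliptic Hamiltonians of any order. The action stays real and explicit, and the momenta need no cutoff. We draw the following points from the analysis.
\begin{itemize}
\item Orderings that describe the same operator $\hat H$ are not equivalent in a path integral. They differ in the function $r$ of (\ref{eq:r}), whose averages decide stability. Exactness for the free particle, which favors the Duflo map, does not imply stability for nearby systems.
\item The results apply to $G^{L}$, and so to lattice gauge theory and to the kinematics of Loop Quantum Gravity on a fixed graph with $L$ links. For semisimple $G$ and $\hat H=\frac12\sum_{l}\hat P_{l}^{2}+V(g)$ with smooth $V$, exponential coordinates and the Haar measure suffice. The constants depend on the graph.
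\item For Schr\"odinger operators, the bound of \cite{Fukushima} on wave functions is uniform in $\hbar$, whereas (\ref{eq:main}) contains the term $\epsilon^{2}/\hbar$. Our explicit slice gives uniformity for observables only.
\end{itemize}

Some cases remain open. For rigid bodies our criteria miss only the boundary $\max_{a}r_{a}=0$. In general they do not decide the case in which $\Gamma\ge0$ but neither (a) nor (b) holds. We have also not treated non-elliptic Hamiltonians, non-compact groups, or the sums over windings of \cite{BOP2}.

\end{document}
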